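\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\setm}{\setminus}
\newcommand{\subs}{\subset}
\newcommand{\Coll}{\operatorname{Coll}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}

\title[Realcompact linearly Lindel\"of spaces]{A L\'evy collapse makes all
realcompact linearly Lindel\"of spaces Lindel\"of}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
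A space is linearly Lindel\"of if each of its increasing open covers
has a countable subcover. Arhangel'skii and Buzyakova showed that,
consistently, a realcompact linearly Lindel\"of space need not be
Lindel\"of. We prove that there is no such example in ZFC: relative to
a strongly compact cardinal, it is consistent that every realcompact
linearly Lindel\"of space is Lindel\"of. In fact, in our model the
Hewitt realcompactification of every linearly Lindel\"of Tychonoff
space is Lindel\"of, and every realcompact space of countable extent
has Lindel\"of number at most $\omega_4$. The proof amalgamates
$\omega_1$ many conditions of a highly closed forcing along an
ultrafilter.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Compactness may be tested on increasing open covers, and it may also be
tested on the closures of discrete subsets. The second test is the
point of departure of Juh\'asz and Shelah in \cite{JS}. It implies that
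every non-isolated point of a compact Hausdorff space is
\emph{discretely touchable}, i.e.\ is an accumulation point of a
discrete set, and they show that this conclusion is lost when
compactness is weakened. Behind their work lies an older question: what
do the two tests prove if one asks for Lindel\"ofness instead of
compactness?

A space is called \emph{linearly Lindel\"of} if each of its increasing
open covers has a countable subcover. Equivalently, each subset of
uncountable regular cardinality has a complete accumulation point. A
space is \emph{discretely Lindel\"of} if each of its discrete subsets
has Lindel\"of closure. Mi\v s\v cenko \cite{Mi} found a linearly
Lindel\"of Tychonoff space that is not Lindel\"of. Further ZFC examples
are a topological group due to Buzyakova and Gryzlov, see \cite{AB1},
and a locally compact space due to Kunen \cite{Ku}.

It is then natural to add a completeness assumption, and the obvious
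candidate is \emph{realcompactness}, i.e.\ being homeomorphic to a
closed subspace of a power of $\mathbb R$. Indeed, all regular
Lindel\"of spaces are realcompact, and realcompactness is exactly what
a countably compact Tychonoff space needs to be compact. Arhangel'skii
and Buzyakova \cite{AB2} constructed a realcompact linearly Lindel\"of
non-Lindel\"of space from $2^\omega=2^{\omega_\omega}$. Kojman and
Lubitch \cite{KL} used good scales to get one in a model where
$2^\omega<2^{\omega_\omega}$. This left open whether such a space
exists in ZFC.

We show here that it does not, provided that strongly compact cardinals
are consistent. Thus the statement
\begin{quote}
\emph{a Tychonoff space is Lindel\"of if and only if it is realcompact
and linearly Lindel\"of}
\end{quote}
is independent of ZFC. We get this from a theorem about arbitrary
spaces of countable extent, which also gives a consistent bound for the
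Lindel\"of number of all realcompact spaces of countable extent. As we
shall see in section \ref{ex}, such a bound cannot be obtained without
large cardinals.

We begin with some simple preliminaries. All spaces are $T_1$ and all
filters are proper. A space has \emph{countable extent} if it has no
uncountable closed discrete subset. The Lindel\"of number of $X$ is
denoted by $L(X)$. The first proposition is well known, see e.g.\
\cite{AB3}.

\begin{proposition}\label{pr:lin}
Every discretely Lindel\"of space is linearly Lindel\"of. If $X$ is
linearly Lindel\"of then each open cover of $X$ of size less than
$\omega_\omega$ has a countable subcover. In particular, $X$ has
countable extent.
\end{proposition}

\begin{proof}
A space that is not linearly Lindel\"of has a strictly increasing open
cover $\{U_i : i<\varrho\}$ with $\varrho$ regular and uncountable.
Pick $x_i\in U_{i+1}\setm U_i$. The set $\{x_i : i<\varrho\}$ is right
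separated, so it has a dense discrete subset. The closure of this
discrete set is not covered by countably many $U_i$.

If $X$ is linearly Lindel\"of and $\{O_i : i<\omega_{n+1}\}$ is an open
cover of $X$, then one of the sets $\bigcup_{i<j}O_i$ with
$j<\omega_{n+1}$ equals $X$. So the second statement follows by
induction on $n$. Finally, a closed discrete set of size $\omega_1$
would yield an open cover of size $\omega_1$ with no countable
subcover.
\end{proof}

Let us call an ultrafilter on the underlying set of a space $X$
\emph{countably Cauchy} if it contains a member of every countable open
cover of $X$. Realcompactness will enter our arguments only through the
following observation.

\begin{proposition}\label{pr:cauchy}
If $X$ is a subspace of a product $Y$ of Lindel\"of spaces, then every
countably Cauchy ultrafilter on $X$ converges in $Y$. In particular, on
a realcompact space every countably Cauchy ultrafilter converges.
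\end{proposition}

\begin{proof}
If the ultrafilter $\V$ does not converge in $Y$ then its image in some
factor does not converge. This factor is covered by open sets whose
preimages in $X$ are not in $\V$. Countably many of them already cover
it, hence $\V$ is not countably Cauchy.
\end{proof}

\bigskip

\section{Main results}\label{main}

A successor cardinal $\theta^+$ cannot be strongly compact, but it may
happen that every $\theta^+$-complete filter is extended to a complete
ultrafilter by a highly closed forcing. It will be convenient to
express this without mentioning forcing.

\begin{definition}\label{df:res}
Let $\theta$ be an uncountable regular cardinal and let $\F$ be a
filter on a set $X$. A \emph{$\theta$-closed resolution} of $\F$
consists of a non-empty partial order $P$ and of $\theta$-complete
filters $\F_p\supset\F$ on $X$, for $p\in P$, such that
\begin{enumerate}[(i)]
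\item every decreasing sequence in $P$ of length less than $\theta$ has
a lower bound;
\item if $q\le p$ then $\F_p\subs\F_q$;
\item if $A\subs X$ and $A\notin\F_p$, then $X\setm A\in\F_q$ for some
$q\le p$.
\end{enumerate}
We write $\Res(\theta)$ for the statement that every
$\theta^+$-complete filter, on any set, has a $\theta$-closed
resolution.
\end{definition}

The next fact is proved by the standard method of lifting an elementary
embedding through a L\'evy collapse, see \cite{Cu}. Its prototype is
the construction of ideals with a $\sigma$-closed dense set, due to
Laver and to Galvin, Jech and Magidor \cite{GJM}.

\begin{proposition}\label{pr:levy}
Let $\theta$ be an uncountable regular cardinal, let $\kappa>\theta$ be
strongly compact, and let $G$ be $\Coll(\theta,{<}\kappa)$-generic over
$V$. Then $\Res(\theta)$ holds in $V[G]$.
\end{proposition}

\begin{proof}
In $V[G]$ we have $\kappa=\theta^+$. So consider, in $V[G]$, a
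$\kappa$-complete filter $\F=\{A_\xi : \xi<\nu\}$ on a set $X$, where
$\nu\ge\kappa$. In $V$, let $j:V\to M$ be the ultrapower embedding
given by a fine $\kappa$-complete ultrafilter on $[\nu]^{<\kappa}$.
Then $j$ has critical point $\kappa$, the model $M$ is closed under
$\kappa$-sequences, and there is a set $D\in M$ with
$j[\nu]\subs D\subs j(\nu)$ and $|D|^M<j(\kappa)$. We have
$$j\big(\Coll(\theta,{<}\kappa)\big)\cong\Coll(\theta,{<}\kappa)\times P,
\quad\text{where } P=\Coll\big(\theta,[\kappa,j(\kappa))\big).$$
As $G$ adds no sequences of ground model elements of length less than
$\theta$, the poset $P$ satisfies (i) in $V[G]$.

Let $H$ be $P$-generic over $V[G]$. Since $j$ fixes the elements of
$G$, it extends to an elementary embedding $j:V[G]\to M[G][H]$. Write
$$j(\langle A_\xi : \xi<\nu\rangle)=\langle A^*_\xi : \xi<j(\nu)\rangle.$$
The filter $j(\F)$ is $j(\kappa)$-complete in $M[G][H]$, so there is a
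point $x\in\bigcap_{\xi\in D}A^*_\xi$. Then
$$U=\{A\in\mathcal P(X)\cap V[G] : x\in j(A)\}$$
is an ultrafilter of the algebra $\mathcal P(X)\cap V[G]$ that includes
$\F$. Moreover, $U$ contains the intersection of each sequence of fewer
than $\kappa$ of its members that lies in $V[G]$.

Back in $V[G]$, fix a $P$-name $\dot U$ that is forced to have these
properties and put $\F_p=\{A\subs X : p\Vdash A\in\dot U\}$. Each
$\F_p$ is a $\kappa$-complete filter including $\F$, and (ii) is
obvious. If $A\notin\F_p$ then some $q\le p$ forces $A\notin\dot U$,
and hence $X\setm A\in\F_q$. This is (iii).
\end{proof}

Our task is to get from a resolution an actual ultrafilter that retains
a trace of countable completeness. This is impossible in general: under
$\Res(\omega_4)$ the co-bounded filter on $\omega_5$ has a resolution,
but a countably Cauchy ultrafilter on the discrete space $\omega_5$ is
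principal. We shall show that an uncountable closed discrete set is the
only obstacle. The plan of using many conditions simultaneously, in
order to pull a generic object back to the ground model, is reminiscent
of the branch lemmas behind the tree property at successors of singular
cardinals, see \cite{MS}. There one relies on a bound for the width of
a system. No such bound is available here, and we use a cluster point
in its place.

Let $X$ be a space and let $\langle\F_p : p\in P\rangle$ be a
resolution of a filter on $X$. We order the set $P^{\omega_1}$ of all
sequences $\bar p=\langle p_i : i<\omega_1\rangle$ coordinatewise. If
$\W$ is a non-principal ultrafilter on $\omega_1$, we say that $\bar p$
\emph{diverges along} $\W$ if there is an increasing open cover
$\{U_n : n<\omega\}$ of $X$ such that
\begin{equation}\label{eq:div}
\{i<\omega_1 : X\setm U_n\in\F_{p_i}\}\in\W
\quad\text{for every } n<\omega .
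\end{equation}
By (ii), if $\bar p$ diverges along $\W$ then so does every
$\bar q\le\bar p$.

\begin{lemma}\label{lm:div}
Assume that $X$ has countable extent, $\theta>2^{2^{\omega_1}}$ is
regular, and $\langle\F_p : p\in P\rangle$ is a $\theta$-closed
resolution of a filter on $X$. Then there are $\bar p\in P^{\omega_1}$
and a non-principal ultrafilter $\W$ on $\omega_1$ such that no
$\bar q\le\bar p$ diverges along $\W$.
\end{lemma}

\begin{proof}
Put $\nu=2^{2^{\omega_1}}$ and let $\{\W_\zeta : \zeta<\nu\}$ list the
non-principal ultrafilters on $\omega_1$. If the lemma fails, we can
define a decreasing sequence
$\langle\bar p^{\,\zeta} : \zeta\le\nu\rangle$ in $P^{\omega_1}$ such
that $\bar p^{\,\zeta+1}$ diverges along $\W_\zeta$. At limit steps,
including the last one, we apply (i) in each coordinate, which is
possible as $\nu<\theta$. Then $\bar p=\bar p^{\,\nu}$ diverges along
every $\W_\zeta$. For each $\zeta<\nu$ fix an increasing open cover
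$\{U^\zeta_n : n<\omega\}$ that witnesses this.

For any $i<\omega_1$, the filter $\F_{p_i}$ is $\theta$-complete and
there are at most $\nu$ sets of the form $X\setm U^\zeta_n$. So we may
pick a point $x_i\in X$ such that for all $\zeta<\nu$ and $n<\omega$
\begin{equation}\label{eq:pts}
X\setm U^\zeta_n\in\F_{p_i}\quad\text{implies}\quad
x_i\notin U^\zeta_n .
\end{equation}

There is a point $z\in X$ such that $\{i : x_i\in O\}$ is infinite for
every neighbourhood $O$ of $z$. Indeed, either some point occurs
infinitely often in the sequence $\langle x_i : i<\omega_1\rangle$, or
the range of this sequence is uncountable and so has an accumulation
point. Consequently, there is a $\zeta<\nu$ such that
$\{i : x_i\in O\}\in\W_\zeta$ for all neighbourhoods $O$ of $z$.

Now choose $n$ with $z\in U^\zeta_n$. Then
$\{i : x_i\in U^\zeta_n\}\in\W_\zeta$. On the other hand,
\eqref{eq:div} and \eqref{eq:pts} imply that
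$\{i : x_i\notin U^\zeta_n\}\in\W_\zeta$, a contradiction.
\end{proof}

We can now prove our main result. Note that it is a theorem of ZFC and
that it needs no separation axiom beyond $T_1$.

\begin{theorem}\label{tm:main}
Let $X$ be a space of countable extent and let
$\theta>2^{2^{\omega_1}}$ be regular. Then every filter on $X$ that has
a $\theta$-closed resolution can be extended to a countably Cauchy
ultrafilter.
\end{theorem}

\begin{proof}
Let $\langle\F_p : p\in P\rangle$ be a $\theta$-closed resolution of
$\F$ and take $\bar p$ and $\W$ as in lemma \ref{lm:div}. Then
$$\mathcal H=\big\{A\subs X : \{i<\omega_1 : A\in\F_{p_i}\}\in\W\big\}$$
is a filter on $X$ that includes $\F$. We claim that $\mathcal H$
contains a member of every increasing open cover
$\{U_n : n<\omega\}$ of $X$.

Suppose that it does not. As $\W$ is an ultrafilter, all the sets
$$S_n=\{i<\omega_1 : U_n\notin\F_{p_i}\}$$
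then belong to $\W$. Since $\omega_1$ is not measurable, $\W$ is not
countably complete. So there is a decreasing sequence of sets
$T_n\in\W$ such that $T_n\subs S_n$ and
$\bigcap_{n<\omega}T_n=\emptyset$. For $i\in T_0$ let $n(i)$ be the
largest $n$ with $i\in T_n$. Then $U_{n(i)}\notin\F_{p_i}$, hence by
(iii) we may choose $q_i\le p_i$ with
$$X\setm U_{n(i)}\in\F_{q_i}.$$
For $i\notin T_0$ put $q_i=p_i$. If $i\in T_n$ then $n\le n(i)$, and so
$X\setm U_n\in\F_{q_i}$ because the cover is increasing. Thus
$\bar q\le\bar p$ diverges along $\W$. This contradicts the choice of
$\bar p$ and $\W$, and the claim is proved.

Finally, let $\V$ be any ultrafilter extending $\mathcal H$. If
$\{O_n : n<\omega\}$ is an open cover of $X$ then, by the claim, some
finite union $O_0\cup\dots\cup O_n$ is in $\V$. Hence so is one of its
terms.
\end{proof}

\begin{corollary}\label{co:ext}
Assume $\Res(\theta)$ for some regular $\theta>2^{2^{\omega_1}}$. Then
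$L(X)\le\theta$ for every realcompact space $X$ of countable extent.
\end{corollary}

\begin{proof}
If an open cover $\U$ of $X$ has no subcover of size at most $\theta$,
then the complements of its members generate a $\theta^+$-complete
filter. By theorem \ref{tm:main} this filter extends to a countably
Cauchy ultrafilter, which converges by proposition \ref{pr:cauchy}. But
its limit cannot belong to any member of $\U$.
\end{proof}

For linearly Lindel\"of spaces we can say something even if they are
not realcompact. Recall that the Hewitt realcompactification
$\upsilon X$ of a Tychonoff space $X$ is the closure of the canonical
copy of $X$ in $\mathbb R^{C(X)}$, and that every non-empty zero set of
$\upsilon X$ meets $X$, see \cite[chapters 8 and 11]{GJ}.

\begin{corollary}\label{co:hewitt}
Assume $\Res(\theta)$ for some regular $\theta$ with
$2^{2^{\omega_1}}<\theta<\omega_\omega$. Then $\upsilon X$ is
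Lindel\"of for every linearly Lindel\"of Tychonoff space $X$.
\end{corollary}

\begin{proof}
It suffices to consider a cover $\U$ of $\upsilon X$ by cozero sets. We
first show that countably many members of $\U$ cover $X$. Otherwise, by
proposition \ref{pr:lin}, not even $\theta$ many of them do, so the
sets $X\setm U$ with $U\in\U$ generate a $\theta^+$-complete filter on
$X$. Since $X$ has countable extent, this filter extends to a countably
Cauchy ultrafilter on $X$. By proposition \ref{pr:cauchy} the latter
converges to a point of $\upsilon X$, and this point is not covered by
$\U$, which is absurd.

So let $\U_0\subs\U$ be a countable cover of $X$. Then
$\upsilon X\setm\bigcup\U_0$ is a zero set that misses $X$, hence it is
empty.
\end{proof}

It remains to put these results together.

\begin{theorem}\label{tm:con}
If the existence of a strongly compact cardinal is consistent with ZFC,
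then so is the conjunction of the following statements.
\begin{enumerate}[(a)]
\item Every realcompact space of countable extent has Lindel\"of number
at most $\omega_4$.
\item The Hewitt realcompactification of every linearly Lindel\"of
Tychonoff space is Lindel\"of.
\item Every realcompact linearly Lindel\"of space is Lindel\"of.
\item A Tychonoff space is Lindel\"of if and only if it is realcompact
and each of its discrete subsets has Lindel\"of closure.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\kappa$ be strongly compact. By a forcing of size less than
$\kappa$ we can arrange that $2^{\omega_1}=\omega_2$ and
$2^{\omega_2}=\omega_3$, and $\kappa$ remains strongly compact by the
L\'evy--Solovay theorem \cite{LS}. Now force with
$\Coll(\omega_4,{<}\kappa)$. This adds no subsets of $\omega_3$ and
preserves the cardinals up to $\omega_4$. So in the extension we have
$2^{2^{\omega_1}}=\omega_3$, and $\Res(\omega_4)$ holds by proposition
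\ref{pr:levy}. Corollaries \ref{co:ext} and \ref{co:hewitt} yield (a)
and (b). Statement (c) is a special case of (b), and (d) follows from
(c) by proposition \ref{pr:lin}.
\end{proof}

If the ground model satisfies GCH then no preliminary forcing is needed
and the final model satisfies GCH as well.

Statement (c) applies to many spaces that are not presented as being
realcompact. For example, it implies that a product of regular
Lindel\"of spaces is Lindel\"of as soon as it is linearly Lindel\"of.
It also implies that every linearly Lindel\"of space which admits a
complete uniformity is Lindel\"of, and this covers all Raikov complete
topological groups. Indeed, such a space is closed in a product of
metrizable spaces. Its projections have countable extent, so they are
separable, and hence the space is realcompact.

We also obtain a positive counterpart to the examples of discretely
untouchable points in Lindel\"of spaces that are discussed in
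\cite{JS}.

\begin{corollary}\label{co:touch}
Assume statement (c) of theorem \ref{tm:con}. Let $y$ be a point of a
regular Lindel\"of space $Y$ such that $\{y\}$ is not a $G_\delta$ and
$Y\setm\{y\}$ is realcompact. Then $y$ is the limit of a one-to-one
sequence of uncountable regular length. In particular, $y$ is
discretely touchable.
\end{corollary}

\begin{proof}
Since $Y$ is regular and $\{y\}$ is not a $G_\delta$, the subspace
$X=Y\setm\{y\}$ is not Lindel\"of. By (c), some set $A\subs X$ of
uncountable regular cardinality has no complete accumulation point in
$X$. The complement of any open neighbourhood of $y$ is a Lindel\"of
subspace of $X$, so it contains fewer than $|A|$ points of $A$. Thus
any one-to-one enumeration of $A$ in type $|A|$ converges to $y$. The
last statement now follows from \cite[proposition 1.1]{JS}.
\end{proof}

We do not claim that the bound $\omega_4$ in (a) is optimal. It comes
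from the proof of lemma \ref{lm:div}, where the ultrafilters on
$\omega_1$ are treated one at a time. For the same reason our argument
does not work for a collapse that is only $\sigma$-closed.

\begin{problem}\label{pm:c}
Is it consistent that $L(X)\le 2^\omega=\omega_1$ for every realcompact
space $X$ of countable extent? Does this follow from CH and
$\Res(\omega_1)$?
\end{problem}

\begin{problem}\label{pm:mm}
Does Martin's Maximum imply that every realcompact linearly Lindel\"of
space is Lindel\"of?
\end{problem}

\bigskip

\section{Counterexamples}\label{ex}

In this section we show that the statements of theorem \ref{tm:con} do
need extra assumptions. The first example is the one of Arhangel'skii
and Buzyakova \cite{AB2} that was mentioned in the introduction. We
include a proof so that both halves of the independence result are
available in one place. Its hypothesis holds after adding
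$\omega_{\omega+1}$ Cohen reals to a model of GCH.

\begin{proposition}\label{pr:ab}
If $2^\omega=2^{\omega_\omega}$ then there is a realcompact linearly
Lindel\"of space that is not Lindel\"of.
\end{proposition}

\begin{proof}
Put $\mu=\omega_\omega$ and let $K$ be the Cantor set. For $x\in 2^\mu$
write $\supp(x)=x^{-1}\{1\}$, and let
$$G_n=\{x\in 2^\mu : |\supp(x)|\le\omega_n\},\qquad
G=\bigcup_{n<\omega}G_n .$$
We first note that $G\times Y$ is linearly Lindel\"of for every
$Y\subs K$. Indeed, let $A\subs G\times Y$ have uncountable regular
cardinality. If $|A|>\mu$ then $A$ has a complete accumulation point
because the weight of $G\times Y$ is at most $\mu$. If $|A|<\mu$ then
$|A|$ many points of $A$ lie in a single $G_n\times Y$. The supports of
their first coordinates are included in a set of size less than $\mu$,
so these points lie in a Lindel\"of subspace $C\times Y$, where
$C\subs G$ is compact.

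Let $\pi:G\times K\to K$ be the projection. Each $G_n$ is countably
compact and $K$ is first countable, so $\pi$ is a closed map on
$G_n\times K$. Hence $\pi[F]$ is an $F_\sigma$ for every closed
$F\subs G\times K$, and thus it is either countable or of size
$2^\omega$. There are at most $2^\mu=2^\omega$ closed subsets of
$G\times K$. So we can choose, by transfinite recursion, a set
$X\subs G\times K$ on which $\pi$ is one-to-one and which meets every
closed set $F$ such that $\pi[F]$ is uncountable.

The space $X$ has a continuous injection into $K$, hence it is
realcompact, see \cite[8.18]{GJ}. The open sets
$\{(x,t) : x(\xi)=0\}$, for $\xi<\mu$, cover $X$. No countable
subfamily does so, as for any countable $a\subs\mu$ the closed set
$\{x\in G : a\subs\supp(x)\}\times K$ meets $X$. So $X$ is not
Lindel\"of.

Finally, consider an increasing open cover of $X$. Replace each of its
members by the largest open subset of $G\times K$ with that trace on
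$X$. The resulting family is still increasing, and the complement $F$
of its union misses $X$. Therefore $\pi[F]$ is countable. Countably
many members of the family cover the linearly Lindel\"of space
$G\times(K\setm\pi[F])$, and only countably many points of $X$ lie
outside this space.
\end{proof}

Our second example shows that large cardinals are needed for any bound
like the one in theorem \ref{tm:con}(a). It rests on Todor\v cevi\'c's
analysis of walks along a $\square(\lambda)$-sequence, see
\cite[section 1]{To} and \cite[chapters 6 and 7]{To2}. He proved that
if $\lambda>\omega_1$ is regular and $\square(\lambda)$ holds, then
there is a coloring $\rho:[\lambda]^2\to\omega$, namely his function
$\rho_2$, such that
\begin{enumerate}[(1)]
\item $\sup_{\alpha<\beta}|\rho(\alpha,\beta)-\rho(\alpha,\delta)|<\omega$
whenever $0<\beta<\delta<\lambda$;
\item $\rho$ is unbounded on $[A]^2$ for every unbounded
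$A\subs\lambda$.
\end{enumerate}

\begin{proposition}\label{pr:sq}
If $\lambda>\omega_1$ is regular and $\square(\lambda)$ holds, then
there is a realcompact space $X$ of countable extent with
$L(X)\ge\lambda$.
\end{proposition}

\begin{proof}
Give $\lambda$ the order topology. Let $X$ be the subspace of
$\lambda\times\omega^\lambda$ that consists of the pairs $(\beta,g)$
such that $g$ vanishes on $\lambda\setm\beta$ and
$g(\cdot)-\rho(\cdot,\beta)$ is bounded on $\beta$. For
$\delta<\lambda$ the set $X_\delta=\{(\beta,g)\in X : \beta\le\delta\}$
is clopen in $X$. By (1), it is the union over $n<\omega$ of the sets
$$\big\{(\beta,g) : \beta\le\delta,\ \
g\upharpoonright(\lambda\setm\beta)=0,\ \
|g(\alpha)-\rho(\alpha,\delta)|\le n\text{ for all }\alpha<\beta\big\}.$$
Each of these is closed in $(\delta+1)\times\omega^\lambda$ and bounded
in every coordinate, so it is compact. Thus $X_\delta$ is
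$\sigma$-compact. Every subset of $X$ of size $\omega_1$ is included in
some $X_\delta$, hence $X$ has countable extent. The strictly
increasing cover $\{X_\delta : \delta<\lambda\}$ shows that
$L(X)\ge\lambda$.

To prove realcompactness, we have to check that every ultrafilter
$\mathcal Z$ of zero sets with the countable intersection property is
fixed, see \cite{GJ}. This is clear if $\mathcal Z$ contains one of the
Lindel\"of sets $X_\delta$. Assume, then, that
$X\setm X_\delta\in\mathcal Z$ for all $\delta<\lambda$. For each
$\alpha<\lambda$ there is a natural number $h(\alpha)$ such that
$$\{(\beta,g)\in X : g(\alpha)=h(\alpha)\}\in\mathcal Z .$$
Fix $\delta<\lambda$. For any countable $a\subs\delta$ there is a point
$(\beta,g)\in X$ with $\beta>\delta$ and
$g\upharpoonright a=h\upharpoonright a$. By (1) it follows that
$h(\cdot)-\rho(\cdot,\delta)$ is bounded on $a$. Being bounded on every
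countable subset of $\delta$, this function is bounded on $\delta$, say
by $n_\delta$ in absolute value.

There are an unbounded set $A\subs\lambda$ and $n,k<\omega$ such that
$n_\delta=n$ and $h(\delta)=k$ for all $\delta\in A$. But then
$\rho(\alpha,\delta)\le k+n$ for all $\alpha<\delta$ in $A$, contrary
to (2).
\end{proof}

Consequently, statement (a) of theorem \ref{tm:con} implies that
$\square(\lambda)$ fails for every regular $\lambda>\omega_4$. By
\cite{To}, all these cardinals are then weakly compact in $L$. In
particular, in the constructible universe there is no bound at all for
the Lindel\"of numbers of realcompact spaces of countable extent.

\begin{thebibliography}{99}

\bibitem{AB1} A. V. Arhangel'skii and R. Z. Buzyakova,
\emph{Convergence in compacta and linear Lindel\"ofness}, Comment.
Math. Univ. Carolin. 39 (1998), 159--166.

\bibitem{AB2} A. V. Arhangel'skii and R. Z. Buzyakova, \emph{On some
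properties of linearly Lindel\"of spaces}, Topology Proc. 23 (1998),
1--11.

\bibitem{AB3} A. V. Arhangel'skii and R. Z. Buzyakova, \emph{On
linearly Lindel\"of and strongly discretely Lindel\"of spaces}, Proc.
Amer. Math. Soc. 127 (1999), 2449--2458.

\bibitem{Cu} J. Cummings, \emph{Iterated forcing and elementary
embeddings}, in: Handbook of Set Theory, Springer, 2010, 775--883.

\bibitem{GJM} F. Galvin, T. Jech and M. Magidor, \emph{An ideal game},
J. Symbolic Logic 43 (1978), 284--292.

\bibitem{GJ} L. Gillman and M. Jerison, \emph{Rings of Continuous
Functions}, Van Nostrand, 1960.

\bibitem{JS} I. Juh\'asz and S. Shelah, \emph{Strong colorings yield
$\kappa$-bounded spaces with discretely untouchable points}, Proc.
Amer. Math. Soc. 143 (2015), 2241--2247.

\bibitem{KL} M. Kojman and V. Lubitch, \emph{Sequentially linearly
Lindel\"of spaces}, Topology Appl. 128 (2003), 135--144.

\bibitem{Ku} K. Kunen, \emph{Locally compact linearly Lindel\"of
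spaces}, Comment. Math. Univ. Carolin. 43 (2002), 155--158.

\bibitem{LS} A. L\'evy and R. M. Solovay, \emph{Measurable cardinals
and the continuum hypothesis}, Israel J. Math. 5 (1967), 234--248.

\bibitem{MS} M. Magidor and S. Shelah, \emph{The tree property at
successors of singular cardinals}, Arch. Math. Logic 35 (1996),
385--404.

\bibitem{Mi} A. S. Mi\v s\v cenko, \emph{Finally compact spaces},
Soviet Math. Dokl. 3 (1962), 1199--1202.

\bibitem{To} S. Todor\v cevi\'c, \emph{Partitioning pairs of countable
ordinals}, Acta Math. 159 (1987), 261--294.

\bibitem{To2} S. Todor\v cevi\'c, \emph{Walks on Ordinals and Their
Characteristics}, Progress in Mathematics 263, Birkh\"auser, 2007.

\end{thebibliography}

\end{document}
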